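\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{Separating preferences from meetings with\\ two snapshots of a single network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can one network, observed twice, reveal whether agents link to similar agents because they prefer them or because they meet them? We show that it can, in a model of sequential meetings with network externalities, when a pair-level instrument with bounded support scales meeting rates. Our main result bounds the discrepancy between two models along the whole unobserved history of meetings and choices in terms of the discrepancy between their link probabilities in the second snapshot. The constants do not depend on the size of the network. We need no potential function, no stationarity and no smallness of externalities. If a pair's meeting rate depends on whether it is linked, we also need a binary preference shifter. As a consequence, a simulated least squares estimator runs in polynomial time and is asymptotically normal at the optimal rate. Externalities can also be estimated jointly with latent heterogeneity in both preferences and meetings.
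\end{abstract}

\section{Introduction}

Friends tend to resemble one another. This may be because people choose similar partners, or because similar people are the ones they encounter. The two explanations have different implications for policies, such as tracking or desegregation, that act on encounters (Currarini et al., 2010; Chetty et al., 2022). Models of sequential network formation keep the two apart: a meeting process selects a pair, and preferences decide the fate of its link (Mele, 2017; Christakis et al., 2020). The difficulty is that surveys record the network on a few dates, and do not record the meetings in between.

Alvarez, Pinto and Ponczek (2022), henceforth APP, showed that two snapshots can identify both components. Their argument starts from the transition matrix between all $2^{N(N-1)}$ networks on $N$ agents, which is learned from many independent networks. With more than two rounds of meetings, they require either logit shocks and potential functions for both preferences and meetings, or several instruments with large support. They identify the number of rounds when it is at most $N(N-1)$. This leaves open whether the two components can be separated with an amount of data that is not exponential in $N^2$, and in particular from one network.

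In this paper, we show that one network is enough. We prove an identification inequality whose constants do not depend on the number of agents, and we build a theory of estimation and inference on it.

Earlier single-network results concern different settings. Mele (2017) uses the stationary distribution, which in his model does not depend on the meeting process. That distribution may also be nearly degenerate and exponentially slow to simulate (Bhamidi et al., 2011; Chatterjee and Diaconis, 2013). Snijders (2001) and Snijders et al.\ (2010) develop simulation estimators for network panels with unobserved moves, but do not establish global identification or large-network limit theory. Dano et al.\ (2026) allow unrestricted pair effects, with four snapshots and all links revised exactly once between snapshots; see also Gao and Niu (2026). Leung and Moon (2019) prove central limit theorems under limits on the strength of spillovers, and Gao and Li (2026) give finite-sample confidence sets in a static model.\footnote{Work on learning Glauber dynamics allows strong interactions, but observes every update or every change of state (Bresler et al., 2014; Gaitonde et al., 2025).}

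\paragraph{Overview of identification results} We assume that an instrument scales each pair's meeting rate log-linearly, with an unknown coefficient. Theorem \ref{thm:main} shows that two models which predict similar link probabilities in the second snapshot must have similar meeting rates and choice probabilities \emph{along the entire unobserved path}. The result is global and, apart from the way the instrument enters, nonparametric.

The intuition is that a pair which meets often reflects recent incentives, whereas a pair which meets rarely also reflects old ones. As a function of the meeting rate, a link probability is essentially a Laplace transform of the history of incentives. The obstacle is that this history depends on the link itself and on all other links. We switch off a link's few influential neighbors by analytic continuation in their instruments, show that the remaining feedback is negligible, and invert the transform.\footnote{Isolating one pair by sending the instruments of other pairs to extreme values is APP's idea. Analyticity has replaced large support in other settings (e.g., Fox et al., 2012), and the Laplace transform plays a related role in duration models (Elbers and Ridder, 1982). That different generators can share a transition matrix, and that varying the time between observations helps, is classical (Singer and Spilerman, 1976); see Blevins (2025) for dynamic games.}

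\paragraph{Overview of estimation results} Let $m$ be the number of potential links. In a parametric model, we require only that parameters would be well separated if the whole history were observed. A least squares estimator is then $\sqrt m$-consistent, asymptotically normal and computable in polynomial time (Theorem \ref{thm:clt}). This remains true in APP's protocol of discrete rounds, when the number of rounds is an unknown and arbitrarily large multiple of $m$ (Proposition \ref{prop:rounds}). A finite-sample bound (Theorem \ref{thm:ls}) covers models with latent agent types in both preferences and meetings.

\paragraph{Structure of the paper} Section \ref{sec:setup} describes the model. Sections \ref{sec:id} and \ref{sec:est} treat identification and estimation. Section \ref{sec:app} applies the results to dense friendship networks, and Section \ref{sec:con} concludes. Longer proofs are in the Appendix.

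\section{Setup}\label{sec:setup}

Let $\mathcal E$ be a set of $m$ potential links, directed or undirected. A network is a vector $g\in\{0,1\}^{\mathcal E}$. Agents' characteristics, observed or latent, are held fixed and absorbed into the subscript $e\in\mathcal E$. Each link has an observed meeting instrument $Z_e\in[0,1]$ and an observed preference shifter $V_e\in\{0,1\}$.

The network $G_t$ evolves as a Markov chain in continuous time. When the network is $g$, pair $e$ meets at rate
\begin{equation}\label{eq:meet}
\exp(\psi_eZ_e)\,\lambda_e(g).
\end{equation}
At a meeting, $g_e$ is set to one with probability $F_e(g,V_e)$, and to zero otherwise. The function $F_e$ does not depend on $g_e$. In a random utility model, $F_e=\Phi(\text{marginal utility of the link})$, where $\Phi$ is the distribution function of the taste shock. We work with $F_e$ directly, so $\Phi$ is needed only to convert choice probabilities into utilities. A \emph{structure} is a list $M=(\psi_e,\lambda_e,F_e)_{e\in\mathcal E}$.

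To measure interactions, let $g^f$ be $g$ with link $f$ switched, and let $\nabla_fu(g)=u(g^f)-u(g)$. Fix a constant $B\ge2$ and a nonnegative $m\times m$ matrix $\Gamma$ with $\Gamma_{ee}\ge1$ and with all row and column sums at most $B$. Writing $\|\cdot\|$ for the supremum norm, define
\[
\|u\|_*=\|u\|+\sum_f\|\nabla_fu\|,\qquad |u|_e=\|u\|+\max_f\frac{\|\nabla_fu\|_*}{\Gamma_{ef}},
\]
with $0/0=0$. A bound on $|u|_e$ says that the effect of link $f$ on $u$, including its interactions with other links, is of order $\Gamma_{ef}$.

\begin{assumption}[Bounded influence]\label{ass:infl}
For all $e$ and $v$:
(a) $\psi_e,\lambda_e\in[1/B,B]$ and $F_e\in[1/B,1-1/B]$;
(b) $|\lambda_e|_e\le B$ and $|F_e(\cdot,v)|_e\le B$;
(c) $\lambda_e$ depends only on links $f$ with $\Gamma_{ef}\ge1$.
\end{assumption}

\begin{assumption}[Exclusion]\label{ass:excl}
The researcher maintains one of the following:
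(a) for all $e$, $\lambda_e$ does not depend on $g_e$; or
(b) for all $e$ and $g$, $F_e(g,1)-F_e(g,0)\ge1/B$.
\end{assumption}

Structures satisfying both assumptions, with the same $B$, $\Gamma$ and maintained alternative, are called \emph{admissible}. Alternative (a) is the counterpart of Mele's restriction on meetings. It needs no preference shifter, so $V_e$ may be an artificial coin toss. Alternative (b) lets friends meet more often than strangers, as in APP. Throughout, $C$ denotes a constant that does not depend on $m$.

\begin{remark}
The constant $B$ can be arbitrarily large, so Assumption \ref{ass:infl} is not a weak-dependence condition. It covers dense networks with reciprocity and with indirect benefits scaled by $1/N$ (Section \ref{sec:app}). It covers sparse networks in which agents have boundedly many potential partners and externalities are local. It also covers a sample of small networks, viewed as one disconnected network. In that case, we set $\Gamma_{ef}=1$ within each network, and (b) and (c) impose no restriction once $B$ is large.
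\end{remark}

\section{Identification}\label{sec:id}

\subsection{Statement of the identification problem}

The researcher observes the \emph{design} $X=(X_e)_e$, where $X_e=(G_{0,e},Z_e,V_e)$, and the second snapshot $Y=G_1$. Let $\nu$ be the uniform distribution on $\mathcal X=\{0,1\}\times[0,1]\times\{0,1\}$.

\begin{assumption}[Overlap]\label{ass:overlap}
For every $e$, the conditional law of $X_e$ given $X_{-e}$ is almost surely at least $\nu/B$.
\end{assumption}

This is a quantitative form of APP's full-support assumption, known in probability as finite energy. It holds if $X$ has a density that changes by a factor of at most $B$ when one $X_e$ is altered. The first snapshot may be strongly dependent, correlated with the instruments, and far from stationarity.

Let $p_e=\Pp_M(Y_e=1\mid X)$, and let primes refer to a second structure $M'$. We compare $M$ with $M'$ in three ways. The \emph{snapshot distance} $S$ and the \emph{history distance} $H$ are functions of $X$:
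\[
S^2=\frac1m\sum_e(p_e-p_e')^2,\qquad H^2=\frac1m\sum_e\int_0^1h_e(t)\,dt,
\]
where
\[
h_e(t)=(\psi_e-\psi_e')^2+\E_M\Big[(\lambda_e-\lambda_e')^2(G_t)+\sum_{v=0}^1(F_e-F_e')^2(G_t,v)\,\Big|\,X\Big].
\]
The \emph{structural distance} $D$ is nonrandom and bounded by $C$:
\[
D^2=\frac1m\sum_eD_e^2,\qquad D_e=|\psi_e-\psi_e'|+|\lambda_e-\lambda_e'|_e+\max_v|F_e(\cdot,v)-F_e'(\cdot,v)|_e .
\]

To interpret $H$, imagine an observer who records every meeting and every decision. These events have intensities bounded above and below. The likelihood formula for counting processes therefore shows that this observer's Kullback--Leibler divergence between $M$ and $M'$, given $X$, satisfies
\begin{equation}\label{eq:kl}
\mathrm{KL}\le CmH^2 .
\end{equation}
Structures that this observer finds well separated are thus far apart in $H$. We ask whether they are also far apart in $S$.

\subsection{Identification of preferences and meeting rates}

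\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass:overlap} holds. For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$ and $B$, such that any two admissible structures satisfy:
\begin{itemize}
\item[(a)] $\E H^2\le\eps D^2+C_\eps\,\E S^2$;
\item[(b)] for every $x\ge1$, with probability at least $1-e^{-x}$,
\[
H^2\le\eps D^2+C_\eps\big(S^2+x/m\big).
\]
\end{itemize}
\end{theorem}
\begin{proof} See Appendix \ref{app:main}. \end{proof}

If $S=0$ almost surely, then part (a) gives $H=0$. Every network has positive probability at every $t>0$, so $M=M'$. The structure is therefore nonparametrically identified for each $m$. More importantly, in any model in which $D$ is bounded by a multiple of $H$, the term $\eps D^2$ can be absorbed into the left-hand side. Since $S\le CD$ always holds (see \eqref{eq:pdiff} below), the three distances are then of the same order, uniformly in $m$, up to the term $x/m$.

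Neither exclusion restriction can simply be dropped.

\begin{proposition}
Identification fails if $\psi_e=0$ is allowed, even under Assumption \ref{ass:excl}(a). It also fails without Assumption \ref{ass:excl}.
\end{proposition}
\begin{proof}
Take two links with $\psi_e=0$ and $\lambda_e=2\pi$. Put $y_e=2g_e-1$, $F_1=(1+ry_2)/2$ and $F_2=(1-ry_1)/2$. The functions $1$, $y_1y_2$ and $y_1\pm \mathrm i y_2$ form a basis of eigenfunctions of the generator. Their eigenvalues are $0$, $-4\pi$ and $-2\pi(1\pm \mathrm i r)$. Hence $r=1/2$ and $r=-1/2$ give the same transition matrix at time one.

For the second claim, let $F_e=F$ be constant. Let $\lambda_e$ equal $1/F$ when $g_e=0$ and $1/(1-F)$ when $g_e=1$. The law of $(G_t)$ does not depend on $F$.
\end{proof}

\section{Estimation}\label{sec:est}

Theorem \ref{thm:main} involves only the marginal probabilities $p_e$. These can be computed by simulating forward from the first snapshot, with no need to evaluate a likelihood or to reach stationarity. We use the criterion
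\[
Q(M')=\frac1m\sum_e(Y_e-p_e')^2 .
\]
Assumption \ref{ass:overlap} is maintained from here on, and limits are taken as $m\to\infty$ with $B$ fixed.

\subsection{A finite-sample bound}

\begin{theorem}\label{thm:ls}
Let the true structure $M$ be admissible, and let $\hat M$ minimize $Q$ over a finite nonrandom set $\mathcal N$ of admissible structures. Suppose that $\max\{1,\log|\mathcal N|\}\le mr^2$ and $\min_{M'\in\mathcal N}D(M,M')\le r$. Then, for every $\eps>0$, with probability at least $1-3e^{-mr^2}$,
\[
H(M,\hat M)^2\le\eps D(M,\hat M)^2+C_\eps r^2 .
\]
In particular, $H(M,\hat M)\to0$ in probability if $r\to0$ and $mr^2\to\infty$.
\end{theorem}
\begin{proof} See Appendix \ref{app:ls}. \end{proof}

Meeting rates and choice probabilities along the unobserved path are thus consistently estimable in every model whose metric entropy, at each fixed scale, is $o(m)$. No rank condition is needed.

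\subsection{Estimation of preference and meeting parameters}

Now let $M_\theta$ be indexed by $\theta$ in a fixed compact convex set $\Theta\subset\mathbb R^d$. The true value $\theta_0$ may depend on $m$ and on $X$.

\begin{assumption}\label{ass:par}
(a) Each $M_\theta$ is admissible. The first and second derivatives in $\theta$ of $\psi_e$, $\lambda_e$ and $F_e(\cdot,v)$ are continuous and bounded by $B$ in $|\cdot|_e$.
(b) With probability tending to one, $\theta_0$ is at distance at least $1/B$ from the boundary of $\Theta$, and $H(M_{\theta_0},M_\theta)\ge|\theta-\theta_0|/B$ for all $\theta\in\Theta$.
\end{assumption}

By \eqref{eq:kl}, the last inequality holds, for large $B$, whenever the divergence between complete histories is at least a constant times $m|\theta-\theta_0|^2$. Nothing is assumed about the informativeness of snapshots.

Let $\dot p_e(\theta)$ be the gradient of $p_e(\theta)$, and define
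\[
A(\theta)=\frac1m\sum_e\dot p_e\dot p_e^\top,\qquad
\Sigma(\theta)=\frac1m\operatorname{Var}_\theta\Big(\sum_e\dot p_eY_e\,\Big|\,X\Big),\qquad
\Omega=A^{-1}\Sigma A^{-1}.
\]
The estimator $\hat\theta$ has two stages. First, minimize $Q$ over a grid of mesh $1/\log m$. Then take $\lceil\log m\rceil$ Gauss--Newton steps, projected onto $\Theta$ if necessary:
\begin{equation}\label{eq:gn}
\theta^+=\theta+A(\theta)^{-1}\frac1m\sum_e\dot p_e(\theta)\big(Y_e-p_e(\theta)\big).
\end{equation}

\begin{theorem}\label{thm:clt}
Under Assumption \ref{ass:par},
\[
\sqrt m\;\Omega(\hat\theta)^{-1/2}(\hat\theta-\theta_0)\xrightarrow{d}N(0,I_d),
\]
and the eigenvalues of $\Omega(\hat\theta)$ lie in $[1/C,C]$ with probability tending to one. The same holds when $p_e$, $\dot p_e$ and $\Sigma$ are computed from a total of $O(m^5\log^dm)$ simulated paths, each with $O(m)$ expected meetings.
\end{theorem}
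\begin{proof} See Appendix \ref{app:clt}. \end{proof}

By \eqref{eq:kl} and $H\le C|\theta-\theta_0|$, no estimator has a uniformly faster rate, even one that sees the complete history. We have not tried to optimize the number of simulations.

\subsection{An unknown number of rounds}

In APP's protocol, a fixed number $\tau$ of rounds separates the snapshots. In each round, one pair is drawn with probability proportional to \eqref{eq:meet}. Suppose that $\lambda_e$ has a common factor $\exp(\theta_1)$, and that $\theta_1$ enters nowhere else. This coordinate cancels from the meeting probabilities. We define its true value by requiring that the expected number of meetings in $[0,1]$, given $X$, equal $\tau$. This value is bounded exactly when $\tau/m$ is bounded away from zero and infinity.

\begin{proposition}\label{prop:rounds}
Suppose $Y$ is generated by $\tau$ rounds, and Assumption \ref{ass:par} holds for $\theta_0$ so defined. Then the conclusion of Theorem \ref{thm:clt} holds for $(\hat\theta_2,\dots,\hat\theta_d)$, with the corresponding submatrix of $\Omega$. The estimator does not use $\tau$.
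\end{proposition}
\begin{proof} See Appendix \ref{app:rounds}. \end{proof}

\section{Application to dense friendship networks}\label{sec:app}

Let $\mathcal E$ contain all ordered pairs $e=ij$ of $N$ agents, and let $w_{ij}$ be a bounded vector consisting of a constant and measures of dissimilarity. Consider
\begin{equation}\label{eq:spec}
F_e(g,v)=\Phi\big(\alpha_e+\beta^\top s_e(g,v)\big),\qquad\lambda_e(g)=\exp(\mu_e+\delta_eg_e),
\end{equation}
where $\Phi$ is logistic or normal. The vector $s_{ij}$ contains $v$ and any selection of the entries of
\[
w_{ij},\quad w_{ij}g_{ji},\quad\frac1N\sum_{l\ne i,j}w_{il}g_{jl},\quad\frac1N\sum_{l\ne i,j}w_{jl}g_{li},\quad\frac1N\sum_{l\ne i,j}g_{il}g_{lj}.
\]
The first four are the direct, mutual, indirect and popularity terms of Mele (2017) and APP, scaled for a large network. The last is transitivity. We do not impose the equality of indirect and popularity coefficients that those papers use to obtain a potential function.

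Write $\vartheta_e=(\alpha_e,\mu_e,\delta_e,\psi_e)$. All parameters range over fixed compact intervals, and those for $\psi_e$ and for the coefficient on $v$ lie in $(0,\infty)$. We call a sequence of matrices \emph{nondegenerate} if its smallest eigenvalue exceeds a positive constant with probability tending to one.

\begin{corollary}[Observed homophily]\label{cor:obs}
Let $\alpha_e=0$, $\mu_e=\gamma^\top w_e$, $\delta_e=\delta$ and $\psi_e=\psi$, with the true parameter bounded away from the boundary. Suppose that
\[
\frac1m\sum_ew_ew_e^\top\quad\text{and}\quad\frac1m\sum_{e,v}s_e(G_0,v)s_e(G_0,v)^\top
\]
are nondegenerate. Then Theorem \ref{thm:clt} and Proposition \ref{prop:rounds} apply to $\theta=(\gamma,\delta,\psi,\beta)$. In particular, homophily in meetings and homophily in preferences are both estimated at rate $N$.
\end{corollary}

Both matrices can be computed from the baseline data. Next, let each agent have an unobserved type $\xi_i\in[0,1]^k$. Assumption \ref{ass:overlap} is imposed conditionally on types, which may otherwise be related to the design in any way.

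\begin{corollary}[Latent homophily]\label{cor:latent}
Let $t^*$ be uniform on $[0,1]$ and $v^*$ uniform on $\{0,1\}$, independently of each other and of the process. Suppose that $m^{-1}\sum_e\operatorname{Var}(s_e(G_{t^*},v^*)\mid X)$ is nondegenerate. Then least squares over a suitable finite set gives
\[
|\hat\beta-\beta|^2+\frac1m\sum_e|\hat\vartheta_e-\vartheta_e|^2=O_p(r_N^2)
\]
in each of the following cases:
\begin{itemize}
\item[(a)] each $\vartheta_{ij}$ is a known $B$-Lipschitz function of $\xi_i$, $\xi_j$ and a bounded finite-dimensional common parameter, and $r_N^2=(\log N)/N$;
\item[(b)] $\vartheta_{ij}=\vartheta(\xi_i,\xi_j)$ for an unknown $B$-Lipschitz function $\vartheta$, and $r_N^2=(\log N)/N+N^{-2/(k+1)}$.
\end{itemize}
\end{corollary}
\begin{proof}[Proof of Corollaries \ref{cor:obs} and \ref{cor:latent}] See Appendix \ref{app:cor}. \end{proof}

Case (a) includes sender and receiver effects and latent distances, in both channels. The variance condition is the usual requirement of within-pair variation in panel data, so time-invariant covariates must be placed in $\alpha_e$. For the averaged statistics, the condition requires the network to be in transition. Remarkably little of that transition has to be seen: the variation occurs between the two observed dates.

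\section{Conclusion}\label{sec:con}

With an instrument that scales meeting rates, two snapshots of one network identify preferences and meetings. Parameters that the complete history separates are estimated at the same rate as if that history were observed.

The results have limits. The constants come from compactness arguments and may be large, and we do not claim an efficient variance. Our assumptions are not nested with APP's. In particular, our instrument scales meetings whether or not a pair is linked, whereas their parametric instrument is interacted with link status. We also do not cover sparse networks in which anyone can meet anyone, or meeting rates that depend on an unbounded number of links.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Alvarez, L., C. Pinto, and V. Ponczek (2022). Homophily in preferences or meetings? Identifying and estimating an iterative network formation model. arXiv:2201.06694.

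Andersen, P., \O. Borgan, R. Gill, and N. Keiding (1993). \emph{Statistical Models Based on Counting Processes}. Springer.

Anscombe, F. (1952). Large-sample theory of sequential estimation. \emph{Proceedings of the Cambridge Philosophical Society} 48, 600--607.

Bhamidi, S., G. Bresler, and A. Sly (2011). Mixing time of exponential random graphs. \emph{Annals of Applied Probability} 21, 2146--2170.

Blevins, J. (2025). Identification and estimation of continuous-time dynamic discrete choice games. arXiv:2511.02701.

Bresler, G., D. Gamarnik, and D. Shah (2014). Learning graphical models from the Glauber dynamics. arXiv:1410.7659.

Chatterjee, S. and P. Diaconis (2013). Estimating and understanding exponential random graph models. \emph{Annals of Statistics} 41, 2428--2461.

Chetty, R., M. Jackson, T. Kuchler, J. Stroebel, et al. (2022). Social capital II: determinants of economic connectedness. \emph{Nature} 608, 122--134.

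Christakis, N., J. Fowler, G. Imbens, and K. Kalyanaraman (2020). An empirical model for strategic network formation. In \emph{The Econometric Analysis of Network Data}, 123--148. Academic Press.

Currarini, S., M. Jackson, and P. Pin (2010). Identifying the roles of race-based choice and chance in high school friendship network formation. \emph{PNAS} 107, 4857--4861.

Dano, K., B. Graham, and Y. Sbai Sassi (2026). Homophily and transitivity in dynamic network formation. arXiv:2609.14049.

Elbers, C. and G. Ridder (1982). True and spurious duration dependence: the identifiability of the proportional hazard model. \emph{Review of Economic Studies} 49, 403--409.

Fox, J., K. Kim, S. Ryan, and P. Bajari (2012). The random coefficients logit model is identified. \emph{Journal of Econometrics} 166, 204--212.

Gaitonde, J., A. Moitra, and E. Mossel (2025). Better models and algorithms for learning Ising models from dynamics. arXiv:2507.15173.

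Gao, W. and M. Li (2026). Single-network finite-sample inference in strategic network formation models. arXiv:2607.27505.

Gao, W. and Y. Niu (2026). Identification in dynamic dyadic network formation models with fixed effects. arXiv:2604.07488.

Leung, M. and H. Moon (2019). Normal approximation in large network models. arXiv:1904.11060.

Liggett, T. (1985). \emph{Interacting Particle Systems}. Springer.

Mele, A. (2017). A structural model of dense network formation. \emph{Econometrica} 85, 825--850.

Singer, B. and S. Spilerman (1976). The representation of social processes by Markov models. \emph{American Journal of Sociology} 82, 1--54.

Snijders, T. (2001). The statistical evaluation of social network dynamics. \emph{Sociological Methodology} 31, 361--395.

Snijders, T., J. Koskinen, and M. Schweinberger (2010). Maximum likelihood estimation for social network dynamics. \emph{Annals of Applied Statistics} 4, 567--588.

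van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Annals of Statistics} 23, 1779--1801.

van der Vaart, A. and J. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.\par}

\appendix
\section{Proofs of the main results}

Constants $C$ depend only on $B$ and, where relevant, on the fixed parameter space. Subscripts indicate further dependence.

\subsection{Preliminary lemmas}

We allow functions to depend on $(g,z,v)\in\mathcal X^{\mathcal E}$, where the instruments $(z,v)$ do not move over time. Let $\osc_fu$ be the largest change in $u$ obtained by altering $(g_f,z_f,v_f)$, and put $\|u\|_*=\|u\|+\sum_f\osc_fu$. For functions of $g$ alone, this is the norm of Section \ref{sec:setup}. It is submultiplicative and invariant under switching a link.

A \emph{rate system} is a family $c=(c_f)_f$ in which $c_f$ depends only on $(g,z_f,v_f)$ and $|c_f|_f\le C_0$. Here $C_0=C_0(B)$ is fixed large enough to cover all systems used below. We write $L=\sum_fc_f\nabla_f$ and $P_t=e^{tL}$, for $t\in[0,1]$. An admissible structure has switching rates
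\[
c_f=\exp(\psi_fz_f)\lambda_f\big[(1-g_f)F_f+g_f(1-F_f)\big]\ge B^{-2}.
\]
Two admissible structures satisfy $|c_f-c_f'|_f+\|c_f-c'_f\|_*\le CD_f$. We repeatedly use Duhamel's formula,
\begin{equation}\label{eq:duh}
P_tu-P_t'u=\int_0^tP_s\Big(\sum_f(c_f-c_f')\nabla_fP'_{t-s}u\Big)ds .
\end{equation}
The first inequality in the next lemma is classical (Liggett, 1985, Section I.3).

\begin{lemma}\label{lem:prop}
There is $C_1\ge1$ such that the following hold with $W=C_1\exp(C_1\Gamma)$. Rates are nonnegative except in (b).
\begin{itemize}
\item[(a)] $\|\nabla_fP_tu\|\le\sum_k\|\nabla_ku\|W_{kf}$, $\ \|P_tu\|_*\le C\|u\|_*$, and $\|\nabla_fP_tu\|_*\le\sum_k\|\nabla_ku\|_*W_{kf}$.
\item[(b)] If rates are complex on a set $J$ and nonnegative elsewhere, then $\|P_tu\|\le e^{2C_0|J|}\|u\|$. The first inequality of (a) holds with the same extra factor.
\item[(c)] If two rate systems agree outside $J$, and so do the networks $g$ and $g'$, then
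\[
|P_tu(g)-P_t'u(g')|\le C\sum_k\|\nabla_ku\|\sum_{j\in J}W_{kj}.
\]
\item[(d)] If the rates are twice continuously differentiable in a parameter, with $\|\partial c_f\|_*,\|\partial^2c_f\|\le C$, then $\|\partial P_tu\|\le C\|u\|_*$ and $\|\partial P_tu\|_*+\|\partial^2P_tu\|\le C\sum_f\|\nabla_fu\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_t=P_tu$. The operators $\nabla_k$ commute, so the product rule gives
\[
\partial_t\nabla_fu_t(g)=L\nabla_fu_t(g)+\sum_k\nabla_fc_k(g)\,(\nabla_ku_t)(g^f).
\]
In case (b), the part of $L$ indexed by $J$ has norm at most $\varpi=2C_0|J|$. The rest generates a contraction semigroup, so $\|P_t\|\le e^{\varpi t}$. Variation of constants yields
\[
\|\nabla_fu_t\|\le e^{\varpi t}\|\nabla_fu\|+C_0\int_0^te^{\varpi(t-s)}\sum_k\|\nabla_ku_s\|\Gamma_{kf}\,ds .
\]
Iterating gives $\|\nabla_fu_t\|\le e^{\varpi t}\sum_k\|\nabla_ku\|(e^{C_0t\Gamma})_{kf}$. This proves (b) and, with $J$ empty, the first inequality of (a).

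Altering $(z_f,v_f)$ changes no rate except $c_f$. By \eqref{eq:duh},
\[
\osc_fu_t\le\|\nabla_fu_t\|+\osc_fu+2C_0\int_0^t\|\nabla_fu_s\|\,ds.
\]
Summing over $f$ gives the second inequality of (a). For the third, repeat the variation-of-constants argument in the norm $\|\cdot\|_*$, using the second inequality and $\|\nabla_fc_k\|_*\le C_0\Gamma_{kf}$.

Part (c) follows from (a) and \eqref{eq:duh}. For (d), note that $\partial P_t=\int_0^tP_s(\partial L)P_{t-s}\,ds$, and that
\[
\|(\partial L)u\|+\|(\partial^2L)u\|\le C\sum_f\|\nabla_fu\|\le C\|u\|_*,\qquad\|(\partial L)u\|_*\le C\sum_f\|\nabla_fu\|_* .
\]
With (a), these bound $\partial P_tu$ in both norms. The second derivative is a sum of integrals of terms $P(\partial L)P(\partial L)Pu$ and $P(\partial^2L)Pu$, which the same inequalities bound.
\end{proof}

Put
\[
\bar W=\Gamma^2W,\qquad\bar D_e^2=\sum_f\bar W_{ef}D_f^2 .
\]
The matrix $\bar W$ has bounded row and column sums, and it dominates $I$, $\Gamma$, $W$ and $\Gamma W$ entrywise. Hence $D_e\le\bar D_e$, $\sum_f\bar W_{ef}D_f\le C\bar D_e$ and $\sum_e\bar D_e^2\le CmD^2$. Since $p_e=P_1g_e$, Lemma \ref{lem:prop}(a) and \eqref{eq:duh} give
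\begin{equation}\label{eq:pdiff}
\|p_e-p_e'\|_*\le C\bar D_e,\qquad S\le CD .
\end{equation}

\begin{lemma}\label{lem:conc}
Fix the design and nonnegative rates. Let $b(u)$ be the vector with entries $b_f(u)=\sum_k\|\nabla_ku\|W_{kf}$. Then
\[
|\operatorname{Cov}(u(G_t),\tilde u(G_t))|\le C\sum_fb_f(u)b_f(\tilde u).
\]
Moreover, with probability at least $1-2e^{-x}$,
\[
|u(G_t)-\E u(G_t)|\le C\big(\|b(u)\|_2\sqrt x+\|b(u)\|_\infty x\big).
\]
\end{lemma}

\begin{proof}
The martingale $s\mapsto P_{t-s}u(G_s)$ runs from $\E u(G_t)$ to $u(G_t)$, with jumps at most $\|b(u)\|_\infty$. Its predictable covariation with the martingale for $\tilde u$ is
\begin{equation}\label{eq:bracket}
\int_0^t\sum_f\big(c_f\,\nabla_fP_{t-s}u\,\nabla_fP_{t-s}\tilde u\big)(G_s)\,ds .
\end{equation}
This proves the first claim. The second follows from Freedman's inequality (van de Geer, 1995, Lemma 2.1): a martingale with jumps at most $b$ and predictable variation at most $\sigma^2$ moves by more than $y$ with probability at most $2\exp\{-y^2/(2\sigma^2+2by)\}$.
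\end{proof}

The next lemma solves the inverse problem for one link in a deterministic environment. A \emph{one-link model} consists of $\psi,\ell_0,\ell_1\in[1/B,B]$ and two $C$-Lipschitz functions $\phi_0,\phi_1:[0,1]\to[1/B,1-1/B]$. Here $\ell_b$ is the meeting rate in status $b$, and $\phi_v(t)$ is the choice probability at time $t$ when the shifter is $v$. Put $\kappa_v=\ell_0\phi_v+\ell_1(1-\phi_v)$ and $K_v(t)=\int_t^1\kappa_v$. A link with initial status $b$ is present at time one with probability
\begin{equation}\label{eq:q}
q(b,z,v)=be^{-aK_v(0)}+\int_0^1a\ell_0\phi_v(t)e^{-aK_v(t)}dt,\qquad a=e^{\psi z},\quad(b,z,v)\in\mathcal X .
\end{equation}

\begin{lemma}\label{lem:one}
Consider two one-link models. Suppose that both have $\ell_0=\ell_1$, or that both have $\phi_1-\phi_0\ge1/B$. Let $d_0$ be the largest of $|\psi-\psi'|$, $|\ell_b-\ell_b'|$ and $\|\phi_v-\phi_v'\|$, and let $d=d_0+\max_v\operatorname{Lip}(\phi_v-\phi_v')$. Then, for every $\eps>0$,
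\[
d_0\le\eps d+C_\eps\|q-q'\|.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs with $d_0>\eps d$ and $\|q-q'\|=o(d)$. We show that $d_0=o(d)$ along a subsequence. We suppress $v$ where possible, and write $U=K(0)\in[1/B,B]$.

First, $\log(-\log[q(1,z,v)-q(0,z,v)])=\psi z+\log U$. Taking $z=0$ and $z=1$ gives $\psi-\psi'=o(d)$ and $U-U'=o(d)$.

Next, define $\Lambda$ on $[0,U]$ by $\Lambda(K(t))=\ell_0\int_t^1\phi$, and extend it as a constant to $[U,B]$. It is $1$-Lipschitz, and $q(0,z,v)=a\int_0^Be^{-au}d\Lambda(u)$. Let $n=(\Lambda-\Lambda')/d$. Since $\psi-\psi'=o(d)$,
\begin{equation}\label{eq:laplace}
\int_0^Be^{-au}\,dn(u)\to0\qquad\text{for every }a\in[1,e^{1/B}].
\end{equation}
On $[0,U\wedge U']$, the derivative of $\Lambda$ is $(\ell_0\phi/\kappa)\circ K^{-1}$, and $|K^{-1}-K'^{-1}|\le Cd$. As $\phi$ is Lipschitz, $n$ is $C$-Lipschitz on that interval. On the rest of $[0,B]$, its variation is at most $|U-U'|/d=o(1)$. Also $n(0)=0$. Hence a subsequence of $n$ converges uniformly to a Lipschitz function. Integrating \eqref{eq:laplace} by parts shows that the Laplace transform of the derivative of this limit vanishes on an interval. The limit is therefore zero, and $\|\Lambda-\Lambda'\|=o(d)$.

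Integrating $\phi+(1-\phi)=1$ over $[K^{-1}(u),1]$ gives
\begin{equation}\label{eq:clock}
1-K^{-1}(u)=\frac{\Lambda(u)}{\ell_0}+\frac{u-\Lambda(u)}{\ell_1},\qquad0\le u\le U .
\end{equation}
If $\ell_0=\ell_1$, both equal $U$. In the other case, \eqref{eq:clock} at $u=U_v$, for $v=0,1$, is a linear system for $(1/\ell_0,1/\ell_1)$. Its determinant has modulus $\ell_0\ell_1\int_0^1(\phi_1-\phi_0)\ge B^{-3}$, and its coefficients differ by $o(d)$ across the two models. In either case, $\ell_b-\ell_b'=o(d)$.

Now \eqref{eq:clock} gives $K^{-1}-K'^{-1}=o(d)$ uniformly on $[0,U\wedge U']$. For each $t$, the smaller of $K(t)$ and $K'(t)$ lies in that interval, and both functions are $B$-Lipschitz. Hence $\|K-K'\|=o(d)$. By the definition of $\Lambda$, $\int_t^1(\phi-\phi')=o(d)$ uniformly in $t$. Since $\phi-\phi'$ is $d$-Lipschitz, this forces $\|\phi-\phi'\|=o(d)$.
\end{proof}

The last lemma replaces independence of the design. Let $\mathsf T_f$ denote integration of $X_f$ against $\nu$.

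\begin{lemma}\label{lem:avg}
Suppose Assumption \ref{ass:overlap} holds. Let $u_e:\mathcal X^{\mathcal E}\to[0,1]$ satisfy $\sum_{e,f}\osc_fu_e\le R$, and let $j:\mathcal E\to\mathcal E$ be at most $k$-to-one. For every integer $n\ge1$, with probability at least $1-ne^{-x}$,
\[
\sum_e\mathsf T_{j(e)}u_e(X)\le2B\sum_eu_e(X)+(2B+1)R/n+2Bknx .
\]
\end{lemma}

\begin{proof}
Color the links with $n$ colors. Let $\tilde u_e$ be $u_e$ with every coordinate $f\ne j(e)$ of the same color as $j(e)$ set to a fixed point of $\mathcal X$. Averaging over uniformly random colorings shows that some coloring has $\sum_e\|u_e-\tilde u_e\|\le R/n$. Fix this coloring and a color class $I$.

For $f\in I$, the variable $y_f=k^{-1}\sum_{e:j(e)=f}\tilde u_e\in[0,1]$ depends only on $X_f$ and $X_{-I}$. By overlap,
\[
\E[e^{-y_f}\mid X_{-f}]\le1-\tfrac12\E[y_f\mid X_{-f}]\le\exp(-\mathsf T_fy_f/2B).
\]
Conditioning on $X_{-f}$ for each $f\in I$ in turn gives $\E\exp\sum_{f\in I}(\mathsf T_fy_f/2B-y_f)\le1$. Thus $\sum_I\mathsf T_fy_f\le2B(\sum_Iy_f+x)$ with probability at least $1-e^{-x}$. Sum over the classes, multiply by $k$, and replace $\tilde u_e$ by $u_e$.
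\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Fix $\eps\in(0,1)$, and let $\eta\in(0,1)$ be a small number to be chosen.

\step{Step 1: influential neighbors.}
For each $e$ there is $\zeta\in[e^{-B/\eta},1]$ such that $J_e=\{f:\Gamma_{ef}\ge\zeta\}$ satisfies
\begin{equation}\label{eq:J}
\zeta|J_e|\le\eta .
\end{equation}
Otherwise, integrating $\#\{f:\Gamma_{ef}\ge\zeta\}>\eta/\zeta$ over that interval would give $\sum_f\Gamma_{ef}>B$.

The set $J_e$ contains $e$ and every link on which $\lambda_e$ depends. In particular, $\zeta\le\eta$. With $k_\eta=\lceil Be^{B/\eta}\rceil$, we have $|J_e|\le k_\eta$, and each link lies in at most $k_\eta$ of the sets $J_e$. Define
\[
\sigma_e^2=\Big(\prod_{f\in J_e}\mathsf T_f\Big)(p_e-p_e')^2 .
\]
In Steps 2--5 we fix $e$ and a design $X$, and write $J=J_e$. Then $\sigma_e$ depends only on $X_{-J}$. We also put
\begin{equation}\label{eq:omega}
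\omega_f=\sum_{k\notin J}\Gamma_{ek}W_{kf}\le\min\{C\zeta,\bar W_{ef}\}.
\end{equation}

\step{Step 2: freezing the neighbors by analytic continuation.}
For $y\in\{0,1\}^{J\setminus e}$, consider the system in which the links in $J\setminus e$ have zero rates and stay at $y$. Let $\bar p(y,b,z,v)$ be the probability that $Y_e=1$ in this system, when $X_e=(b,z,v)$ and $X_{-J}$ is as given. We claim that, for every $\eps'>0$,
\begin{equation}\label{eq:freeze}
\|\bar p-\bar p'\|\le\eps'\bar D_e+C_{\eps',\eta}\,\sigma_e .
\end{equation}

Fix any values of the binary coordinates of $X_J$. For $a\in\mathbb C^J$, let $\pi(a)$ be the value of $P_1g_e$ when $\exp(\psi_fz_f)$ is replaced by $a_f$ for each $f\in J$. This function is entire. By Lemma \ref{lem:prop}(b) and \eqref{eq:duh}, on the polydisc of radius $e^{2B}+1$,
\[
|\pi|,|\pi'|\le C_\eta,\qquad|\pi-\pi'|\le C_\eta\bar D_e.
\]
By Cauchy's estimates, the same bounds hold for first and second derivatives on the polydisc of radius $e^{2B}$.

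Let $\mathcal U=\{z\in\mathbb C:\operatorname{Re}z<2,\ |\operatorname{Im}z|<1\}$. For $z\in\mathcal U^J$, put $a_f=\exp(\psi_fz_f)$, $a_f'=\exp(\psi_f'z_f)$ and
\begin{equation}\label{eq:Delta}
\Delta(z)=\pi(a)-\pi'(a')=(\pi-\pi')(a)+\sum_{f\in J}(a_f-a_f')\int_0^1\partial_f\pi'\big(a'+s(a-a')\big)ds .
\end{equation}
For $f\in J$ we have $\bar W_{ef}\ge e^{-B/\eta}$, so $D_f\le C_\eta\bar D_e$. Moreover,
\[
|a_f-a_f'|\le D_f|z_f|\max_{1/B\le\psi\le B}\exp(\psi\operatorname{Re}z_f)\le CD_f.
\]
Hence $|\Delta|\le C_\eta\bar D_e$ on $\mathcal U^J$. Now take $z_e\in[0,1]$ and $z_f=-R$ for $f\ne e$. Setting $a_f=a_f'=0$ for $f\neq e$ in \eqref{eq:Delta} gives $\bar p-\bar p'$, so the derivative bounds imply
\[
|\Delta(z)-(\bar p-\bar p')|\le C_\eta(1+R)e^{-R/B}\bar D_e .
\]
Choose $R$ so that this is at most $\eps'\bar D_e/2$.

For every compact $\mathcal K\subset\mathcal U^J$ and every $\eps''>0$, there is a constant $C'$ such that bounded holomorphic functions on $\mathcal U^J$ satisfy
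\[
\sup_{\mathcal K}|u|\le\eps''\sup_{\mathcal U^J}|u|+C'\|u\|_{L^2([0,1]^J)} .
\]
If not, Montel's theorem would produce a nonzero holomorphic function that vanishes on $[0,1]^J$, which is impossible. Since $\|\Delta\|_{L^2([0,1]^J)}\le2^{|J|}\sigma_e$ and $|J|\le k_\eta$, taking $\eps''$ small proves \eqref{eq:freeze}.

\step{Step 3: reduction to one link.}
Fix $y$. Let $w_{y,v}$ be $F_e(\cdot,v)$ with the links in $J\setminus e$ set to $y$. It depends on no link in $J$, and it satisfies $|w_{y,v}|_e\le B$ and $|w_{y,v}-w_{y,v}'|_e\le D_e$. Let $P^\circ_t$ be the semigroup with zero rates on all of $J$, and let $L^\circ$ be its generator. Let $\E^\circ_y$ be the corresponding expectation, started with $J\setminus e$ at $y$, link $e$ absent, and the other links as in $X$. Define
\[
\phi_{y,v}(t)=\E_y^\circ w_{y,v}(G_t).
\]
Let $\ell_b$ be the value of $\lambda_e$ at $g_{J\setminus e}=y$ and $g_e=b$.

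We have $\dot\phi=\E^\circ_yL^\circ w(G_t)$, where
\[
\|L^\circ w\|\le C,\qquad\|L^\circ w-L'^\circ w'\|\le C\bar D_e,\qquad\|\nabla_kL'^\circ w'\|\le C(\Gamma^2+\Gamma)_{ek}.
\]
Thus $(\psi_e,\ell_b,\phi_{y,v})$ is a one-link model. Applying \eqref{eq:duh} to $w'$ and to $L'^\circ w'$ gives
\begin{equation}\label{eq:philip}
\|\phi_{y,v}-\phi_{y,v}'\|+\operatorname{Lip}(\phi_{y,v}-\phi'_{y,v})\le C\bar D_e .
\end{equation}
With $q$ given by \eqref{eq:q}, we claim that
\begin{equation}\label{eq:reduce}
\|(\bar p-\bar p')-(q-q')\|\le C\eta^{1/4}\bar D_e .
\end{equation}

Fix $(b,z,v)$ and $t$. Take any nonnegative rate system $c$ that vanishes on $J\setminus e$, started with $J\setminus e$ at $y$, $g_e=b$, and the other links as in $X$. Take any function $w$ that depends on no link in $J$ and has $|w|_e\le1$. Define
\[
r_1(c,w)=\E w(G_t)-\E^\circ_yw(G_t),\qquad r_2(c,w)=\operatorname{Cov}(w(G_t),G_{t,e}),
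\]
where $\E_y^\circ$ uses the rates $c$ outside $J$. Let $r$ stand for either quantity. By Lemma \ref{lem:prop}(c) with the set $\{e\}$, Lemma \ref{lem:conc}, \eqref{eq:omega} and \eqref{eq:duh},
\begin{equation}\label{eq:r}
|r(c,w)|\le C\eta,\qquad|r(c,w)-r(\hat c,w)|\le C\sum_f\bar W_{ef}\|c_f-\hat c_f\|.
\end{equation}

We need a bound that is both small and proportional to $\bar D_e$. Let $c$ and $c'$ be the frozen systems of $M$ and $M'$. Set $\hat c_f=c_f'$ if $D_f\le\eta^{-1/4}\bar D_e$, and $\hat c_f=c_f$ otherwise. By \eqref{eq:r} and the definition of $\bar D_e$,
\[
|r(\hat c,w)-r(c',w)|\le C\eta^{1/4}\bar D_e .
\]
Next, take a point $\tilde c$ on the segment from $c$ to $\hat c$, and a direction $\dot c$ that vanishes on $J\setminus e$ and has $|\dot c_f|_f\le1$ for all $f$. Unfrozen rates are at least $B^{-2}$, so $\tilde c+s\dot c$ is a nonnegative rate system for $|s|\le B^{-2}$. On that interval, $s\mapsto r(\tilde c+s\dot c,w)$ is bounded by $C\eta$. By Lemma \ref{lem:prop}(d), its second derivative is bounded by $C$. Taylor's formula with $s=B^{-2}\sqrt\eta$ then bounds its first derivative at zero by $C\sqrt\eta$. Integrating along the segment gives $|r(c,w)-r(\hat c,w)|\le C\sqrt\eta\,\eta^{-1/4}\bar D_e$. As $r$ is linear in $w$, we conclude that
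\begin{equation}\label{eq:rdiff}
|r(c,w_{y,v})-r(c',w_{y,v}')|\le C\eta^{1/4}\bar D_e .
\end{equation}

Finally, let $\rho_t=\E G_{t,e}$ in the frozen system, and let $a=\exp(\psi_ez)$. The forward equation is $\dot\rho_t=a\,\E[\ell_0w_{y,v}(1-G_{t,e})-\ell_1(1-w_{y,v})G_{t,e}]$. This can be written as
\[
\dot\rho_t=a(\ell_0\phi-\kappa\rho_t)+\varrho_t,\qquad\varrho_t=a\big[(\ell_0(1-\rho_t)+\ell_1\rho_t)r_1+(\ell_1-\ell_0)r_2\big].
\]
Hence $\bar p-q=\int_0^1e^{-aK(t)}\varrho_t\,dt$. The factors $a$, $\ell_b$, $\rho_t$ and $K$ are bounded, and they differ by at most $C\bar D_e$ across the two structures. So \eqref{eq:r} and \eqref{eq:rdiff} give \eqref{eq:reduce}.

\step{Step 4: inversion.}
By Assumption \ref{ass:excl}, Lemma \ref{lem:one} applies. Combining it with \eqref{eq:freeze}, \eqref{eq:philip} and \eqref{eq:reduce} gives, for each $y$,
\[
d_0\le C\eps\bar D_e+C_\eps\big(C\eta^{1/4}\bar D_e+\eps'\bar D_e+C_{\eps',\eta}\sigma_e\big).
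\]
Here $C_\eps$ does not depend on $\eta$. Choose first $\eta\le\eps^2$, and then $\eps'$, so that $C_\eps(C\eta^{1/4}+\eps')\le\eps$. Both choices depend only on $\eps$ and $B$. After enlarging $C_\eps$,
\begin{equation}\label{eq:inv}
|\psi_e-\psi_e'|+\|\lambda_e-\lambda_e'\|+\max_{y,v}\|\phi_{y,v}-\phi_{y,v}'\|\le C\eps\bar D_e+C_\eps\sigma_e .
\end{equation}

\step{Step 5: return to the actual dynamics.}
Write $\E_X$ for expectation under $M$ given $X$, and put $\chi_y=w_{y,v}-w_{y,v}'$. At every network, $|F_e-F_e'|\le\max_y|\chi_y|$. We bound the fluctuations of the $\chi_y(G_t)$, and then their means.

By \eqref{eq:omega}, $\|b(\chi_y)\|_\infty\le C\zeta D_e$ and $\|b(\chi_y)\|_2^2\le C\zeta D_e^2$. Apply Lemma \ref{lem:conc} with a union bound over the fewer than $2^{|J|}$ values of $y$. Integrating the tail and using \eqref{eq:J},
\begin{equation}\label{eq:fluct}
\E_X\max_y|\chi_y(G_t)-\E_X\chi_y(G_t)|^2\le C(\zeta|J|+\zeta^2|J|^2)D_e^2\le C\eta D_e^2 .
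\end{equation}

For the means, Lemma \ref{lem:prop}(c) gives $|\E_X\chi_y(G_t)-\E_y^\circ\chi_y(G_t)|\le C\zeta|J|D_e\le C\eta D_e$. Next, $\phi-\phi'=P_t^\circ\chi_y+(P_t^\circ-P_t'^\circ)w'_{y,v}$, so \eqref{eq:duh} yields
\[
|\E_y^\circ\chi_y(G_t)|\le\|\phi_{y,v}-\phi_{y,v}'\|+C\int_0^t\E_y^\circ u(G_s)\,ds,\qquad u=\sum_{f\notin J}\omega_f|c_f-c_f'| .
\]
We now replace $\E_y^\circ u$ by $\E_Xu$. We have $\|\nabla_ku\|\le C\sum_f\omega_fD_f\Gamma_{fk}$. Put $n_f=\sum_{j\in J}(\Gamma W)_{fj}$, so that $n_f\le C$ and $\sum_fn_f\le C|J|$. By Lemma \ref{lem:prop}(c), the replacement costs at most
\[
C\sum_f\omega_fD_fn_f\le C\Big(\sum_f\omega_fD_f^2\Big)^{1/2}\Big(\sum_f\omega_fn_f^2\Big)^{1/2}\le C\bar D_e\sqrt{\zeta|J|}\le C\sqrt\eta\,\bar D_e .
\]
Also, $\E_Xu(G_s)\le C\sum_f\bar W_{ef}\sqrt{h_f(s)}$. Combining these bounds with \eqref{eq:inv} and \eqref{eq:fluct},
\[
h_e(t)\le C\eps^2\bar D_e^2+C_\eps\sigma_e^2+C\int_0^t\sum_f\bar W_{ef}h_f(s)\,ds .
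\]
Average over $e$ and apply Gronwall's inequality. After renaming $\eps$, we obtain, for \emph{every} design,
\begin{equation}\label{eq:pointwise}
H^2\le\eps D^2+C_\eps\frac1m\sum_e\sigma_e^2 .
\end{equation}

\step{Step 6: averaging over the design.}
Overlap gives $\E\,\mathsf T_fu\le B\,\E u$ for every $u\ge0$. Hence $\E\sigma_e^2\le B^{k_\eta}\E(p_e-p_e')^2$, and (a) follows from \eqref{eq:pointwise}.

For (b), list $J_e$ as $j_1(e),\dots,j_{k_\eta}(e)$, allowing repetitions. Each map $j_l$ is at most $k_\eta$-to-one. By \eqref{eq:pdiff}, the functions $u_e=(p_e-p_e')^2$ satisfy $\sum_{e,f}\osc_fu_e\le CmD^2$. The operators $\mathsf T_f$ commute, are idempotent, and do not increase oscillations. Applying Lemma \ref{lem:avg} successively to $j_1,\dots,j_{k_\eta}$ gives
\[
\frac1m\sum_e\sigma_e^2\le C_\eta\big(S^2+D^2/n+nx/m\big)
\]
with probability at least $1-k_\eta ne^{-x}$. Take $n\ge C_\eps C_\eta/\eps$, replace $x$ by $x+\log(k_\eta n)$, and substitute in \eqref{eq:pointwise}. Renaming $\eps$ proves (b). \qed

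\subsection{Proof of Theorem \ref{thm:ls}}\label{app:ls}

For any $M'$,
\[
Q(M')-Q(M)=S^2+\frac2m\sum_e(p_e-p_e')(Y_e-p_e).
\]
Given $X$, apply Lemma \ref{lem:conc} to $u=\sum_e(p_e-p_e')g_e$, for which $\|b(u)\|_2\le C\sqrt mS$ and $\|b(u)\|_\infty\le C$. With $x=2mr^2$, the last term of the display has modulus at most $S^2/2+Cr^2$, outside an event of probability $2e^{-x}$. Apply Theorem \ref{thm:main}(b) with the same $x$. With probability at least $1-3e^{-mr^2}$, both bounds hold for all $M'\in\mathcal N$.

By \eqref{eq:pdiff}, some element of $\mathcal N$ has $S\le Cr$. Comparing $\hat M$ with it gives $S(M,\hat M)^2\le Cr^2$. Theorem \ref{thm:main}(b) then gives the result. \qed

\subsection{Proof of Theorem \ref{thm:clt}}\label{app:clt}

\step{Step 1: separation.}
By Lemma \ref{lem:prop}(d), the first two derivatives of $p_e(\theta)$ are bounded, and $H^2$ and $S^2$ are Lipschitz in $(\theta,\theta')$. Also $D\le C|\theta-\theta'|$. Apply Theorem \ref{thm:main}(b), with $x=C\log m$ and $\eps$ small, to all pairs in a $1/m$-net of $\Theta$. By Assumption \ref{ass:par}(b), with probability tending to one,
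\begin{equation}\label{eq:sep}
S(M_{\theta_0},M_\theta)^2\ge|\theta-\theta_0|^2/C-C(\log m)/m\qquad\text{for all }\theta\in\Theta .
\end{equation}
This argument allows $\theta_0$ to depend on $X$. It now suffices to prove the theorem conditionally on an arbitrary sequence of designs that satisfy \eqref{eq:sep} and Assumption \ref{ass:par}(b). Taking $|\theta-\theta_0|=m^{-1/4}$ in \eqref{eq:sep} and expanding $p_e$ shows that $A_0=A(\theta_0)\succeq I/C$ for large $m$.

\step{Step 2: linearization.}
The argument of Appendix \ref{app:ls}, with $r$ of order $1/\log m$, shows that the grid minimizer has $S\le C/\log m$ with probability tending to one. By \eqref{eq:sep}, it is then within $C/\log m$ of $\theta_0$.

Let $\Psi(\theta)=m^{-1}\sum_e\dot p_e(\theta)(Y_e-p_e(\theta_0))$. Lemma \ref{lem:conc} gives $\Psi(\theta_0)=O_p(m^{-1/2})$. Applied on a $1/m$-net, it also gives, with probability tending to one,
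\[
|\Psi(\theta)-\Psi(\theta_0)|\le C|\theta-\theta_0|\sqrt{(\log m)/m}+C(\log m)/m\qquad\text{for all }\theta .
\]
By Taylor's formula, the step \eqref{eq:gn} satisfies $\theta^+-\theta_0=A(\theta)^{-1}\Psi(\theta)+O(|\theta-\theta_0|^2)$. Uniformly over $|\theta-\theta_0|\le C/\log m$, therefore,
\[
\theta^+-\theta_0=A_0^{-1}\Psi(\theta_0)+o_p(1)|\theta-\theta_0|+O_p((\log m)/m).
\]
After $\lceil\log m\rceil$ steps,
\begin{equation}\label{eq:lin}
\hat\theta-\theta_0=A_0^{-1}\Psi(\theta_0)+o_p(m^{-1/2}).
\end{equation}

\step{Step 3: normality.}
Fix a unit vector $a$. Put $n_e=a^\top\dot p_e(\theta_0)$ and $u=\sum_en_eg_e$. By Lemma \ref{lem:prop}(a), $\|\nabla_fP_tu\|_*\le C$. The martingale $m^{-1/2}P_{1-t}u(G_t)$ therefore has jumps of order $m^{-1/2}$. By \eqref{eq:bracket}, its predictable variation is $\int_0^1\Xi_t(G_t)\,dt$, where
\[
\Xi_t=\frac1m\sum_fc_f(\nabla_fP_{1-t}u)^2,\qquad\|\nabla_k\Xi_t\|\le\frac Cm\sum_f\big(\Gamma_{fk}+\|\nabla_f\nabla_kP_{1-t}u\|\big)\le\frac Cm .
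\]
This predictable variation has mean $a^\top\Sigma(\theta_0)a\le C$ and, by Lemma \ref{lem:conc}, variance $O(1/m)$.

For a lower bound, write $\nabla_fP_su=\nabla_fu+\int_0^s\nabla_fP_tLu\,dt$. Since $\|\nabla_kLu\|\le C\sum_e|n_e|\Gamma_{ek}$, the integrand is at most $C\sum_e|n_e|\bar W_{ef}$ in modulus. At every network, the vector $(\nabla_fP_su)_f$ thus has Euclidean norm at least $(1-Cs)\|n\|_2$. As rates are bounded below, $\Sigma(\theta_0)\succeq A_0/C$.

Rebolledo's theorem states that the total increment of a martingale is asymptotically $N(0,\sigma^2)$ if its jumps vanish uniformly and its predictable variation tends to the constant $\sigma^2$ in probability (Andersen et al., 1993, Theorem II.5.1). Apply it along subsequences on which $\Sigma(\theta_0)$ converges. By the Cram\'er--Wold device, $\sqrt m\,\Sigma(\theta_0)^{-1/2}\Psi(\theta_0)\to N(0,I_d)$ in distribution.

\step{Step 4: the variance estimate.}
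The matrix $A(\theta)$ is Lipschitz in $\theta$. So is $\Sigma(\theta)$. Its dependence on the weights $\dot p_e(\theta)$ is Lipschitz by the covariance bound in Lemma \ref{lem:conc}. For fixed weights, $a^\top\Sigma a=\int_0^1P_t\Xi_t\,dt$. Here $\|\Xi_t\|_*\le C$ and $\|\partial\Xi_t\|\le C+C\|\partial P_{1-t}u\|_*/m\le C$, so Lemma \ref{lem:prop}(d) bounds the derivative. Hence $\Omega(\hat\theta)-\Omega(\theta_0)=o_p(1)$. With \eqref{eq:lin}, this proves the limit theorem.

\step{Step 5: simulation.}
The procedure uses $O(\log^dm)$ parameter values. Simulate $m^5$ fresh paths at each. By Hoeffding's inequality, all $p_e$ are then accurate to $m^{-2}$ with probability tending to one. Finite differences with step $1/m$ give $\dot p_e$ to within $O(1/m)$. These errors perturb $Q$ and each step \eqref{eq:gn} by $O(1/m)$, which leaves \eqref{eq:lin} unchanged. Finally, $m^{-1/2}\sum_e\dot p_eY_e$ is bounded by $C\sqrt m$, so its sample variance over $m^5$ paths estimates $\Sigma(\hat\theta)$ with error $o_p(1)$. \qed

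\subsection{Proof of Proposition \ref{prop:rounds}}\label{app:rounds}

The argument is in the spirit of Anscombe (1952). The data have the law of $G_T$, where $T$ is the time of the $\tau$-th meeting in the continuous-time model.

The total meeting rate lies between $m/C$ and $Cm$, and it changes by at most $C$ when one link is switched. By Lemma \ref{lem:conc}, its variance is $O(m)$ at each $t\le1$. The number of meetings up to time one is the integral of this rate plus a martingale with variance $O(m)$, so it equals $\tau+O_p(\sqrt m)$. Consequently $T-1=O_p(m^{-1/2})$, and $G_T$ and $G_1$ differ in $O_p(\sqrt m)$ links.

Replacing $G_1$ by $G_T$ thus changes $Q$ and $\Psi(\theta_0)$ by $O_p(m^{-1/2})$. It changes $\Psi(\theta)-\Psi(\theta_0)$ by $O_p(m^{-1/2})|\theta-\theta_0|$. Hence \eqref{eq:lin} holds with $Y=G_T$.

Let $u=\sum_e\dot p_e(\theta_0)g_e$, and consider a window $|t-1|\le Rm^{-1/2}$ with $R$ fixed. By Doob's inequality, the increments of the martingale $u(G_t)-\int_0^tLu(G_s)\,ds$ are uniformly $O_p(m^{1/4})$ on this window. The window contains $O_p(\sqrt m)$ meetings, and $\|\nabla_fLu\|\le C$. Using Lemma \ref{lem:conc}, we get $Lu(G_t)=\E_XLu(G_1)+O_p(\sqrt m)$ uniformly on the window.

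Since $\theta_1$ rescales time, $\partial p_e/\partial\theta_1=\E_XLg_e(G_1)$. Hence $\E_XLu(G_1)=mA_0\iota$, where $\iota$ is the first coordinate vector. Letting $R$ be large, we conclude that
\[
A_0^{-1}\frac{u(G_T)-u(G_1)}m=(T-1)\iota+o_p(m^{-1/2}).
\]
To first order, only the first coordinate of $\hat\theta$ is affected. \qed

\subsection{Proof of Corollaries \ref{cor:obs} and \ref{cor:latent}}\label{app:cor}

For $e=ij$, set $\Gamma_{ef}=1$ if $f\in\{ij,ji\}$, $\Gamma_{ef}=1/N$ for the other links that involve $i$ or $j$, and $\Gamma_{ef}=0$ otherwise. Row and column sums are at most $6$, and each entry of $s_e$ is bounded in $|\cdot|_e$.

For functions of $g$, we have $|u\tilde u|_e\le C|u|_e|\tilde u|_e$. For smooth $\varphi$, the identity
\[
\nabla_f\varphi(u)=\nabla_fu\int_0^1\dot\varphi(u+s\nabla_fu)\,ds
\]
shows that $|\varphi(u)|_e$ is bounded whenever $|u|_e$ is. So \eqref{eq:spec} is admissible for large $B$, under Assumption \ref{ass:excl}(b), and its first two parameter derivatives are bounded in $|\cdot|_e$. Writing $\Delta$ for differences between two parameter values,
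\begin{equation}\label{eq:Dup}
D^2\le C\Big(|\Delta\beta|^2+\frac1m\sum_e|\Delta\vartheta_e|^2\Big).
\end{equation}

For $t\ge1/2$, each link has each status with probability at least $1/C$, because switching rates are bounded above and below. The density of $\Phi$ is bounded below on compact sets. Therefore
\begin{equation}\label{eq:Hlow}
CH^2\ge\frac1m\sum_e\Big\{(\Delta\mu_e)^2+(\Delta\delta_e)^2+(\Delta\psi_e)^2+\E_X\big(\Delta\alpha_e+\Delta\beta^\top s_e(G_{t^*},v^*)\big)^2\Big\}.
\end{equation}

For Corollary \ref{cor:obs}, note that $t\mapsto\E_X(a^\top s_e(G_t,v))^2$ is $C$-Lipschitz for every unit vector $a$, since $\|Lu\|\le C\|u\|_*$. Nondegeneracy at $t=0$ therefore persists on an interval of fixed length. Then \eqref{eq:Hlow} gives $CH^2\ge|\Delta\theta|^2$, which verifies Assumption \ref{ass:par}.

For Corollary \ref{cor:latent}, the last term in \eqref{eq:Hlow} is at least the variance of $\Delta\beta^\top s_e(G_{t^*},v^*)$. Hence $|\Delta\beta|^2\le CH^2$. The same term is at least $(\Delta\alpha_e)^2/2-C|\Delta\beta|^2$. With probability tending to one, the right-hand side of \eqref{eq:Dup} is thus at most $CH^2$ for all alternative parameter values. Theorem \ref{thm:ls}, with $\eps$ small, then bounds the squared estimation error by $Cr^2$.

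It remains to choose $\mathcal N$, which we take to be a minimal $r$-net of the model in the metric $D$. In case (a), discretizing the types and the common parameter gives $\log|\mathcal N|\le CN\log(C/r)$. In case (b), the bounded Lipschitz functions on $[0,1]^{2k}$ add $Cr^{-2k}$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). In both cases, $\log|\mathcal N|\le mr^2$ when $r$ is a large multiple of $r_N$. \qed

\end{document}
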